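\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\hfill$\square$\par\medskip}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Cs}{C$^*$-algebra}

\begin{document}

\title{Comparison in amalgamated free product C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study infinite reduced free products $A$ with amalgamation over an
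arbitrary unital \Cs{} $B$. We assume either that infinitely many factors
contain a centred unitary commuting with $B$, or that every factor is repeated
infinitely often. Then $A$ is pure if and only if certain explicit subquotients
of $B$ and of the factors are pure, and there is a parallel criterion for pure
infiniteness. If these subquotients vanish, positive elements of $A$ are
compared by traces. Simplicity, exactness, traciality and faithfulness are not
assumed.
\end{abstract}

\section*{Introduction}

Fix a unital \Cs{} $B$ and a family of \Cs s $A_\iota$, $\iota\in I$, each
containing $B$ unitally and carrying a conditional expectation
$E_\iota\colon A_\iota\to B$. The expectations are always taken to be
nondegenerate, which means that $E_\iota(A_\iota xA_\iota)=0$ only for $x=0$.
This is the setting for Voiculescu's reduced amalgamated free
product~\cite{Voi},
\begin{equation}\label{eq-afp}
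(A,E)=\mathop{*_B}\limits_{\iota\in I}\,(A_\iota,E_\iota).
\end{equation}
The algebra $A$ is generated by copies of the $A_\iota$ that are free with
respect to a nondegenerate conditional expectation $E\colon A\to B$ extending
the $E_\iota$, and these properties determine $(A,E)$.

Dykema and R\o rdam~\cite[Theorem 2.1]{DR} treated the case where $B=\C$, the
$E_\iota$ are faithful states, and infinitely many of them vanish on a unitary.
They proved that a tracial $E$ governs the comparison of projections, the order
on $K_0(A)$, and whether $A$ has real rank zero. For nontracial $E$ they proved
that $A$ is purely infinite and simple. Their work led Robert~\cite{Rob} to the
notion of a selfless \Cs, and free products over $\C$ are now known to be
selfless under much weaker hypotheses; see \cite{AGKP}, \cite{HKR}, \cite{Oza},
\cite{FKOP}, \cite{Gou} and~\cite{KP}. Selfless algebras are simple and have at
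most one tracial state.

For general $B$ the algebra $A$ may have many ideals and many traces, bounded
or not. The natural question is then whether $A$ is {\it pure} in the sense of
Winter~\cite{Win}, that is, whether its Cuntz semigroup is almost unperforated
and almost divisible. Conditions for an amalgamated free product to be selfless
are given in~\cite{GKPT}. The work closest to ours is that of Flores, Hayes,
Manzoor and Schafhauser~\cite[Theorem 1.6]{FHMS}. They prove strict comparison
for certain non-simple amalgamated free products with tracial expectations,
whose traces are parametrized by a central subalgebra, and they obtain pureness
when the product is a continuous bundle over that subalgebra. Seth and
Vilalta~\cite{SV} prove pureness of tensor products of simple pure algebras
with ASH algebras. Gao, Junge, Kunnawalkam Elayavalli, Patchell and
Robert~\cite{GJKPR} develop selflessness for conditional expectations and
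completely positive maps, and derive a sufficient condition for strong pure
infiniteness.

Here we give a necessary and sufficient condition, with no restriction on $B$.
For an ideal $N$ of $B$, let $N^\flat$ be the ideal of $B$ generated by all
$E_\iota(z^*bz)$, where $\iota\in I$, $z\in\ker E_\iota$ and $b\in N$. Call $N$
{\it invariant} if $N^\flat\subseteq N$, and in that case put
\[
K_\iota(N)=\{x\in A_\iota\mid E_\iota(A_\iota xA_\iota)\subseteq N\}.
\]
By the {\it defect algebras} of the family $(A_\iota,E_\iota)$ we mean
\begin{equation}\label{eq-defect}
N/N^\flat\qquad\mbox{and}\qquad K_\iota(N)\big/\,\overline{A_\iota NA_\iota},
\qquad N\mbox{ invariant},\ \iota\in I.
\end{equation}
They are computed inside $B$ and the individual factors. Suppose that
infinitely many $A_\iota$ contain a unitary in $\ker E_\iota$ commuting with
$B$, or else that each factor occurs infinitely often. We prove in
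Theorem~\ref{thm-main} that {\it $A$ is pure if and only if every defect algebra
is pure}. Likewise, $A$ is purely infinite if and only if every defect algebra
is purely infinite and $A$ has no nontrivial trace. When the defect algebras
vanish, the ideals of $A$ correspond to the invariant ideals of $B$ and
positive elements are compared by traces. For $B=\C$ this recovers the theorem
of Dykema and R\o rdam. As an application, $C^*_{\rm red}(G)$ is pure whenever
$G$ is the free product of infinitely many copies of an amenable group,
amalgamated over any proper subgroup.

Unitaries in $\ker E_\iota$ that bear no relation to $B$ do not suffice for the
criterion (Example~\ref{ex-shift}). For a completely arbitrary family we have
only the less explicit Theorem~\ref{thm-general}. Stable rank and real rank are
discussed only when $A$ is simple.

\section{Comparison and divisibility relative to an ideal}

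Nothing in this section is specific to free products. Theorem~\ref{thm-glue}
adapts the method used by Perera, Thiel and Vilalta~\cite{PTV} for extensions.
The difference is that our ideal varies with the element under consideration
and is not itself assumed to be pure.

Ideals are closed and two-sided, and $\gen S$ is the ideal of $A$ generated by
$S$. A matrix over $A$ is said to belong to an ideal if its entries do, and
$\gen a$ is then the ideal generated by the entries of $a$. We write $\her(a)$
for the hereditary subalgebra generated by a positive element $a$. For positive
$a,b\in A\otimes\cK$, both $a\lesssim b$ and $[a]\le[b]$ mean that $a$ is a
limit of elements $x^*bx$, and $[a]+[b]=[a\oplus b]$. We use the basic
properties of this relation from \cite{Ror} and \cite{KR} freely. In
particular, $\|a-b\|<\ep$ implies $(a-\ep)_+\lesssim b$. Also, $a\lesssim b$ if
and only if for each $\ep>0$ there is $\delta>0$ with
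$(a-\ep)_+\lesssim(b-\delta)_+$, and in that case $(a-\ep)_+=x^*x$ for some $x$
with $xx^*\in\her(b)$. Put $f_\ep(t)=\min\{1,(2t/\ep-1)_+\}$, so that
$f_\ep(a)$ acts as a unit on $(a-\ep)_+$ and on $f_{2\ep}(a)$.

A {\it trace} is a lower semicontinuous, additive, homogeneous map
$\tau\colon A_+\to[0,\infty]$ with $\tau(x^*x)=\tau(xx^*)$. It is {\it trivial}
if it takes no value other than $0$ and $\infty$. We extend traces to matrices
in the usual way and set $d_\tau(a)=\sup_\ep\tau(f_\ep(a))$. The set of tracial
states is denoted by $T(A)$.

The algebra $A$ is {\it pure} if $(k+1)[a]\le k[b]$ implies $[a]\le[b]$, and if
for all $a$, $\ep>0$ and $n\in\N$ there is $b$ with $n[b]\le[a]$ and
$[(a-\ep)_+]\le(n+1)[b]$. It is {\it purely infinite}~\cite{KR} if $2[a]=[a]$
for all $a$; it is then pure, and its traces are trivial. The zero algebra has
both properties. We quote two results.

\begin{theorem}\label{thm-quoted}
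Let $A$ be a \Cs.
\begin{itemize}
\item[{\rm(i)}] {\rm(Antoine, Perera, Thiel, Vilalta~\cite{APTV})} $A$ is pure
if the following two conditions hold. First, $[a]\le[b_0]+[b_1]$ whenever
$(k_j+1)[a]\le k_j[b_j]$ for $j=0,1$ and some $k_j\in\N$. Second, there is
$m\in\N$ such that for all $a$, $\ep>0$ and $n\in\N$ there is $b$ with
$n[b]\le[a]$ and $[(a-\ep)_+]\le m(n+1)[b]$.
\item[{\rm(ii)}] {\rm(Perera, Thiel, Vilalta~\cite{PTV})} If $J$ is an ideal of
$A$, then $A$ is pure if and only if $J$ and $A/J$ are pure.
\end{itemize}
\end{theorem}

Part (ii) also holds for pure infiniteness~\cite{KR}. Both properties pass to
direct sums. Moreover, a hereditary subalgebra has either of them exactly when
the ideal it generates does, because the two have the same Cuntz semigroup.

The next lemma is a separation argument of the kind used by Cuntz and
Pedersen~\cite{CP}.

\begin{lemma}\label{lem-HB}
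Let $A$ be unital, let $k,b\in A_+$ and let $\gamma,\delta>0$. If
$\tau(k)\le\gamma d_\tau(b)$ for every trace $\tau$, then there are
$y_1,\dots,y_n\in\overline{bA}$ with
\[
\sum y_i^*y_i\ge k-\delta,\qquad \sum y_iy_i^*\le\gamma+\delta.
\]
\end{lemma}

\bproof
Suppose not. Then the convex cone of all pairs $(\sum y_i^*y_i,\sum y_iy_i^*)$,
$y_i\in\overline{bA}$, misses the open convex set of self-adjoint pairs $(c,d)$
for which $c-k+\delta$ and $\gamma+\delta-d$ are positive and invertible. The
latter set contains $(k,\gamma)$, and it is stable under increasing $c$ and
decreasing $d$. The Hahn--Banach theorem therefore gives positive functionals
$\varphi,\psi$ with
\[
\varphi(y^*y)\le\psi(yy^*)\quad(y\in\overline{bA}),\qquad
\varphi(k)>\gamma\psi(1).
\]
For $c\in A_+$ let $\tau(c)$ be the supremum of the finite sums
$\sum\varphi(z_i^*cz_i)$ with $\sum z_iz_i^*\le1$. This function is lower
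semicontinuous, homogeneous and subadditive, and
\[
\sum\tau(w_j^*cw_j)\le\tau(c)\qquad\mbox{whenever }\sum w_jw_j^*\le1.
\]
Taking $c=x^*x$ and $w=(c+1/n)^{-1/2}x^*$, and letting $n\to\infty$, gives
$\tau(xx^*)\le\tau(x^*x)$. Taking $c=c_1+c_2$ and
$w_j=(c+1/n)^{-1/2}c_j^{1/2}$ gives $\tau(c_1)+\tau(c_2)\le\tau(c)$. So $\tau$
is a trace.

If $c\in\her(b)$ is positive then $c^{1/2}z_i\in\overline{bA}$, and hence
$\tau(c)\le\psi(c)$. Thus
$\gamma d_\tau(b)\le\gamma\psi(1)<\varphi(k)\le\tau(k)$, a contradiction.
\eproof

\begin{lemma}\label{lem-ideal}
Let $J$ be an ideal of $A$, let $a,b$ be positive matrices over $A$, and let
$\ep>0$.
\begin{itemize}
\item[{\rm(i)}] If $a\lesssim b$ modulo $J$, then $[(a-\ep)_+]\le[b]+[r]$ for
some positive $r\in\her(a)\cap J$.
\item[{\rm(ii)}] If $a\in J$ and $[a]\le k[b]$, then
$[(a-\ep)_+]\le k[(r-\delta)_+]$ for some positive $r\in\her(b)\cap J$ and some
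$\delta>0$.
\end{itemize}
\end{lemma}

\bproof
Let $e$ run through an approximate unit of $J$.

(i). For suitable $x$ and $e$ we have $\|(1-e)(a-x^*bx)(1-e)\|<\ep$. Put
$a_1=a^{1/2}(1-e)^2a^{1/2}$ and $r=a-a_1$. Then
$[(a-\ep)_+]\le[(a_1-\ep)_+]+[r]$ and
$[(a_1-\ep)_+]=[((1-e)a(1-e)-\ep)_+]\le[b]$.

(ii). Choose a matrix $x$ over $J$ with $\|a-x^*b^{\oplus k}x\|<\ep$. This
inequality persists when $b$ is replaced by $(b^{1/2}eb^{1/2}-\delta)_+$, for
suitable $e$ and $\delta$.
\eproof

\begin{theorem}\label{thm-glue}
Let $A$ be a \Cs, and let $J\mapsto J'$ be an inclusion preserving map on its
ideals with $J'\subseteq J$. Assume that there is $m\in\N$ such that the
following hold for positive matrices over $A$:
\begin{itemize}
\item[{\rm($\alpha$)}] if $a\in\gen b'$, and if $d_\tau(a)\le\gamma d_\tau(b)$
for some $\gamma\in(0,1)$ and all traces $\tau$, then $a\lesssim b$;
\item[{\rm($\beta$)}] if $z\in\her(c)\cap\gen c'$, $\ep>0$ and $n\in\N$, then
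there is $y$ with $n[y]\le[c]$ and $[(z-\ep)_+]\le mn[y]$.
\end{itemize}
Then
\begin{itemize}
\item[{\rm(i)}] $A$ is pure if and only if every $J/J'$ is pure, and
\item[{\rm(ii)}] $A$ is purely infinite if and only if every $J/J'$ is purely
infinite and every trace on $A$ is trivial.
\end{itemize}
\end{theorem}

\bproof
The conditions are necessary by the permanence properties above.

(i). Let every $J/J'$ be pure. We check the two conditions of
Theorem~\ref{thm-quoted}(i). It is enough to consider matrices, since
$(a-\ep)_+$ is equivalent to a matrix over $A$ for every positive
$a\in A\otimes\cK$. Fix $a$ and $\ep>0$, and put $J=\gen a$.

Suppose that $(k_j+1)[a]\le k_j[b_j]$ for $j=0,1$. By Lemma~\ref{lem-ideal}(ii)
there is $b\in\her(b_0)\cap J$ with $(k_0+1)[(a-\ep)_+]\le k_0[b]$. As $J/J'$
is pure, $(a-\ep)_+\lesssim b_0$ modulo $J'$. Lemma~\ref{lem-ideal}(i) gives
$[(a-2\ep)_+]\le[b_0]+[r]$ with $r\in\her(a)\cap J'$. Now
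$J'\subseteq\gen{b_1}'$ and $(k_1+1)[r]\le k_1[b_1]$, so $r\lesssim b_1$ by
($\alpha$). This proves the first condition.

Let $n\in\N$, and let $\pi$ be the quotient map modulo $J'$. There are a
positive contraction $v\in(J/J')\otimes\cK$ and $\delta>0$ such that
\[
2n[v]\le[\pi(a)],\qquad[\pi((a-2\ep)_+)]\le(2n+1)[(v-2\delta)_+].
\]
The first inequality yields a $^*$-homomorphism
$C_0(0,1]\otimes M_{2n}\to\her(\pi(a))$ that sends
$f\otimes e_{11}$ to an element equivalent to $f((v-\delta)_+)$, for every
$f\ge0$. Cones over matrix algebras are projective~\cite{Lor}, so this map
lifts to $\her(a)$. Let $v_i$ be the image of ${\rm id}\otimes e_{ii}$ under the
lift, and put
\[
u=(v_1-\delta)_+,\qquad g=\sum_{i=1}^nf_\delta(v_i),\qquad c=(1-g)a(1-g).
\]
The element $c$ lies in $\her(a)$ and is orthogonal to $(v_i-\delta)_+$ for
$i\le n$. Hence $n[u]+[c]\le[a]$. Since $v_{n+1},\dots,v_{2n}$ lie in
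$\her(c)$, we also have $[a]\le[c]+[g]\le2[c]$. In particular $\gen c=J$.

By Lemma~\ref{lem-ideal}(i), $[(a-3\ep)_+]\le(2n+1)[u]+[r]$ for some
$r\in\her(a)\cap J'$. As $[r]\le2[c]$, Lemma~\ref{lem-ideal}(ii) provides
$z\in\her(c)\cap J'$ and $\ep'>0$ with
\[
[(a-4\ep)_+]\le(2n+1)[u]+2[(z-\ep')_+].
\]
Take $y$ as in ($\beta$) for $z$, $\ep'$ and $n$, and put $b=u\oplus y$. Then
$n[b]\le[a]$ and $[(a-4\ep)_+]\le2m(n+1)[b]$. This proves the second condition.

(ii). Assume the stated conditions. By (i), $A$ is pure. With $J=\gen a$ we
have $6[a]\le[a]$ modulo $J'$, so $6[(a-\ep)_+]\le[a]+[r]$ for some $r\in J'$.
For each trace $\tau$, either $d_\tau(a)=\infty$ or $\tau$ vanishes on $J$.
Hence $r\lesssim a$ by ($\alpha$). Thus $3\cdot2[a]\le2[a]$, and pureness gives
$2[a]\le[a]$.
\eproof

\section{Circular elements in amalgamated free products}

In this section $(A,E)$ is any reduced amalgamated free
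product~(\ref{eq-afp}), and we verify ($\alpha$) and ($\beta$) for a suitable
map $J\mapsto J'$. The use of circular elements to turn trace inequalities into
comparison is due to Haagerup and Thorbj\o rnsen~\cite{HT}. Our way of
producing such elements, by splitting averages into creation and annihilation
operators, follows Ozawa~\cite{Oza}; see also~\cite{GJKPR}. The new points are
the choice of covariance in Lemma~\ref{lem-cov} and its use in
Lemma~\ref{lem-beta}.

A {\it reduced word} is a product $z_1\cdots z_n$, $n\ge1$, with
$z_j\in\ker E_{\iota_j}$ and $\iota_j\ne\iota_{j+1}$. For finite
$F\subseteq I$, let $A_F$ be the subalgebra generated by $B$ and the $A_\iota$,
$\iota\in F$. Let $\cL\supseteq A$ be the algebra of adjointable operators on
the free product Hilbert $B$-module. Let $Q\in\cL$ be the projection onto the
vacuum copy of $B$, and $P_\iota$ the projection onto the words beginning in
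$A_\iota$. These projections are mutually orthogonal and commute with $B$, and
\begin{equation}\label{eq-P1}
(1-P_\iota)a(1-P_\iota)=E(a)(1-P_\iota)\quad(a\in A_\iota),\qquad
QaQ=E(a)Q\quad(a\in A).
\end{equation}
In particular $z(1-P_\iota)=P_\iota z(1-P_\iota)$ for $z\in\ker E_\iota$.
Therefore $P_\iota wP_\kappa=0=P_\iota wQ$ if $w$ is a reduced word that neither
begins in $A_\iota$ nor ends in $A_\kappa$. Consequently,
\begin{equation}\label{eq-P2}
P_\iota aP_\kappa=\delta_{\iota\kappa}E(a)P_\iota,\qquad P_\iota aQ=0
\qquad(a\in A_F,\ \iota,\kappa\notin F).
\end{equation}

Call a map $\Phi\colon A\to B$ {\it recurrent} if there are distinct indices
$\iota_1,\iota_2,\dots$ and a bounded sequence $z_n\in\ker E_{\iota_n}$ such
that, in norm,
\[
\Phi(a)=\lim_nE(z_n^*E(a)z_n)=\lim_nE(z_nE(a)z_n^*)\qquad(a\in A).
\]
The following is Powers' averaging argument~\cite{Pow}.

\begin{lemma}\label{lem-average}
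For $\Phi$ and $(z_n)$ as above and every $a\in A$,
\[
\Phi(a)=\lim_{M\to\infty}\frac1M\sum_{n=1}^Mz_n^*az_n
=\lim_{M\to\infty}\frac1M\sum_{n=1}^Mz_naz_n^*.
\]
\end{lemma}

\bproof
We may assume that $a\in A_F$ and that no $\iota_n$ lies in $F$. Put
$T_n=z_n^*az_n-E(z_n^*E(a)z_n)$. By (\ref{eq-P1}) and (\ref{eq-P2}),
$T_n=P_{\iota_n}T_n+(1-P_{\iota_n})T_nP_{\iota_n}$. Hence
$\|\sum_{n\le M}T_n\|\le2\sqrt M\sup_n\|T_n\|$. For the second formula replace
$z_n$ by $z_n^*$.
\eproof

For an ideal $J$ of $A$, let $J^+$ be the ideal of $A$ generated by the sets
$\Phi(J)$ with $\Phi$ recurrent. The lemma shows that $J^+\subseteq J$.

A {\it covariance} is a pair $(\theta,\theta')$ of completely positive maps on
$A$ that is a finite sum of pairs of the form
\begin{equation}\label{eq-cov}
\theta(a)=t^*\Psi\big(m^*\Phi(s^*as)m\big)t,\qquad
\theta'(a)=s\,\Phi\big(m\Psi(tat^*)m^*\big)s^*,
\end{equation}
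where $s,m,t\in A$ and $\Phi,\Psi$ are recurrent. We denote the
pair~(\ref{eq-cov}) by $(s,m,t;\Phi,\Psi)$, and call $s$ its left and $t$ its
right coefficient.

By Lemma~\ref{lem-average}, a covariance is a pointwise limit of pairs
$a\mapsto\sum x_i^*ax_i$, $a\mapsto\sum x_iax_i^*$. Hence, by lower
semicontinuity, every trace satisfies
\begin{equation}\label{eq-trace}
\tau\big(a^{1/2}\theta(b)a^{1/2}\big)\le\tau\big(b^{1/2}\theta'(a)b^{1/2}\big)
\qquad(a,b\in A_+,\ \tau(b)<\infty).
\end{equation}
The same holds with $\theta$ and $\theta'$ interchanged.

Write $D_\infty=\ell^\infty(D)/c_0(D)$, so that
$A\subseteq A_\infty\subseteq\cL_\infty$.

\begin{lemma}\label{lem-circ}
Let $(\theta,\theta')$ be a covariance, with left and right coefficients $s_k$
and $t_k$, and let $q\in\N$. There are $L_i,R_i\in\cL_\infty$, $1\le i\le q$,
such that $L_i+R_i^*$ is represented by a sequence in $\sum_ks_kAt_k$ and, for
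all $a\in A$,
\[
L_i^*aL_j=\delta_{ij}\theta(a),\qquad R_i^*aR_j=\delta_{ij}\theta'(a),\qquad
L_i^*aR_j=L_i^*aQ=R_i^*aQ=0.
\]
\end{lemma}

\bproof
For each $i$ and each summand $(s,m,t;\Phi,\Psi)$ choose sequences $(z_n)$ and
$(z_n')$ that define $\Phi$ and $\Psi$. After passing to subsequences, all the
indices in $I$ that occur are distinct. Consider one $i$ and one summand, and
let $P_n,P_n'$ be the projections belonging to the indices of $z_n,z_n'$.

Choose $m_M\in A_{F_M}$ with $m_M\to m$. Let $S_M$ be a set of $M$ integers
$n\ge M$ for which the indices of $z_n$ and $z_n'$ lie outside $F_M$. For
$n\in S_M$ put
\[
w_n=z_nm_Mz_n',\qquad\lambda_n=w_n(1-P_n'),\qquad\rho_n=w_n^*(1-P_n).
\]
Since $P_nm_MP_n'=0$, we have $\lambda_n=P_n\lambda_n$, $\rho_n=P_n'\rho_n$ and
$w_n=\lambda_n+\rho_n^*+P_nw_nP_n'$. Thus the sequences
$M^{-1/2}\sum_{S_M}\lambda_n$ and $M^{-1/2}\sum_{S_M}\rho_n$ are bounded. They
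define $\lambda,\rho\in\cL_\infty$, and $\lambda+\rho^*$ is represented by the
sequence $M^{-1/2}\sum_{S_M}w_n$ in $A$.

For $a\in A_F$ and large $M$, (\ref{eq-P1}) and (\ref{eq-P2}) give
\[
\lambda_n^*a\lambda_n=
E\Big(z_n'^*\,E\big(m_M^*E(z_n^*E(a)z_n)m_M\big)\,z_n'\Big)(1-P_n'),
\]
and $\lambda_n^*a\lambda_{n'}=0$ for $n\ne n'$. The $P_n'$ are orthogonal, so
their average tends to zero. Hence
$\lambda^*a\lambda=\Psi(m^*\Phi(a)m)$, and in the same way
$\rho^*a\rho=\Phi(m\Psi(a)m^*)$. By (\ref{eq-P2}) we also have $X^*aY=0$
whenever $X$ and $Y$ are two different members of the list consisting of $Q$
and all the $\lambda$ and $\rho$ constructed. These identities extend to all
$a\in A$ by continuity. Put $L_i=\sum s\lambda t$ and $R_i=\sum t^*\rho s^*$,
the sums being over the summands of the covariance.
\eproof

\begin{lemma}\label{lem-basic}
Let $(\theta,\theta')$ be a covariance, let $a,b\in A_+$ with $\|b\|\le1$, and
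let $q\in\N$. If $a\theta(b)a\ge\lambda a^2$ for a number $\lambda$ with
$q\lambda>\|\theta'(1)\|$, then $[a]\le q[b]$.
\end{lemma}

\bproof
Let $Y$ and $Z$ be the columns with entries $b^{1/2}L_i$ and $b^{1/2}R_i^*$,
and put $X=Y+Z$. Then $Y^*Y=q\theta(b)$ and $\|ZZ^*\|\le\|\theta'(1)\|$. The
triangle inequality, applied in a faithful representation, gives
\[
aX^*Xa\ge\big(\sqrt{q\lambda}-\|\theta'(1)\|^{1/2}\big)^2a^2.
\]
But $X^*X=x^*b^{\oplus q}x$ for a column $x$ over $A_\infty$. So $[a]\le q[b]$
holds in $A_\infty$, and therefore in $A$.
\eproof

The next lemma finds a covariance that imitates a given element $y$. In general
this cannot be done inside $\overline{yAy}$, and a correction $\zeta$ is needed.
The correction may be large, but $\zeta'$ is small.

\begin{lemma}\label{lem-cov}
Let $C$ be a hereditary subalgebra of $A$, let $y\in\gen C^{++}$ and let
$\delta>0$. There are covariances $(\eta,\eta')$ and $(\zeta,\zeta')$ such that
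\[
y^*y-\delta\le\eta(1)+\zeta(1)\le y^*y,\qquad\eta'(1)\le yy^*,\qquad
\|\zeta'(1)\|\le\delta.
\]
The left coefficients of $\zeta$ lie in $CA$. The left and right coefficients
of $\eta$ lie in $|y^*|A$ and $Ay$, respectively, and $\eta=\eta'$ if $y\ge0$.
\end{lemma}

\bproof
If an ideal is generated by a set $S$ of positive elements, then the finite
sums of elements $d^*xd$, $x\in S$, are dense in its positive cone. It follows
that $\gen C^{++}$ is generated by the elements $\Psi(v^2)$, where
\[
v=\big(d^*\Phi(r^*r)d\big)^{1/2},\qquad r\in CA,\quad d\in A,\quad
\Phi,\Psi\mbox{ recurrent}.
\]
It also follows that there is a finite sum $e=\sum c^*\Psi(v^2)c\le1$ with
$\|y^*y-y^*ey\|<\delta/2$. We suppress the summation index. Let $\mu,\nu>0$,
and for each term put
\[
t=cy,\qquad s=|y^*|c^*,\qquad w=\Psi(tt^*)=\Psi(s^*s),\qquad
g=(vwv+\mu v^2+\nu)^{-1/2}.
\]
Define
\[
(\eta,\eta')=\sum(s,\,vgv,\,t;\Psi,\Psi),\qquad
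(\zeta,\zeta')=\sum(r,\,\mu^{1/2}dgv,\,t;\Phi,\Psi).
\]
Since $g(vwv)g\le1$,
\[
\eta'(1)\le\sum s\Psi(v^2)s^*=|y^*|e|y^*|\le yy^*,\qquad
\zeta'(1)\le\mu\sum r\Phi(dd^*)r^*.
\]
Since $g(vwv+\mu v^2)g=1-\nu g^2$,
\[
\eta(1)+\zeta(1)=\sum t^*\Psi\big(v(1-\nu g^2)v\big)t
=y^*ey-\nu\sum t^*\Psi(vg^2v)t.
\]
Finally $vg^2v\le v(\mu v^2+\nu)^{-1}v\le1/\mu$. The inequalities follow on
choosing first $\mu$ and then $\nu$ small. If $y\ge0$ then $s=t^*$, and so
$\eta=\eta'$.
\eproof

If moreover $y\in\overline{CA}$, then all the left coefficients of
$\theta=\eta+\zeta$ lie in $\overline{CA}$. In that case
$\theta(e)\to\theta(1)$ as $e$ runs through an approximate unit of $C$.

The next two lemmas are stated for matrices, but we need only prove them for
elements of $A$. Indeed, $M_n(A)$ is the reduced free product of the
$M_n(A_\iota)$ over $M_n(B)$, and amplifications of recurrent maps are
recurrent, so that $M_n(J^+)\subseteq M_n(J)^+$.

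\begin{lemma}\label{lem-alpha}
Let $a,b$ be positive matrices over $A$ with $a\in\gen b^{++}$. If
$d_\tau(a)\le\gamma d_\tau(b)$ for some $\gamma\in(0,1)$ and all traces $\tau$,
then $a\lesssim b$.
\end{lemma}

\bproof
Let $\ep>0$, put $a_0=(a-\ep)_+$ and $k=f_\ep(a)$, and choose $\delta>0$ with
$\gamma+2\delta<1-3\delta$. Take $y_i$ as in Lemma~\ref{lem-HB}. After replacing
$y_i$ by $y_ik$ we have
\[
y_i\in\overline{bA}\cap\gen b^{++},\qquad
\sum a_0y_i^*y_ia_0\ge(1-\delta)a_0^2,\qquad\sum y_iy_i^*\le\gamma+\delta.
\]
Apply Lemma~\ref{lem-cov} to $\her(b)$ and each $y_i$, with tolerances adding
up to $\delta$, and let $(\theta,\theta')$ be the sum of all the covariances
obtained. Then $\|\theta'(1)\|\le\gamma+2\delta$, and
$a_0\theta(e)a_0\ge(1-3\delta)a_0^2$ for some positive contraction
$e\in\her(b)$. By Lemma~\ref{lem-basic}, $a_0\lesssim e\lesssim b$.
\eproof

\begin{lemma}\label{lem-beta}
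Let $c,z$ be positive matrices over $A$ with $z\in\her(c)\cap\gen c^{++++}$,
and let $\ep>0$ and $n\in\N$. Then there is a positive $y$ with $n[y]\le[c]$
and $[(z-\ep)_+]\le400n[y]$.
\end{lemma}

\bproof
Apart from a correction of small rank, $y$ will be a function of an almost
semicircular element. Let $T$ be the set of traces with $d_\tau(c)\le1$, and
put $\rho=1/(16n)$.

We first fix two covariances, which will be used to estimate $y$ from below and
from above. The hereditary subalgebra $C=\her(c)\cap\gen c^{++}$ contains $z$
and generates the ideal $\gen c^{++}$. By Lemma~\ref{lem-cov} for $C$ and
$f_\ep(z)$, there are a covariance $(\theta_1,\theta_1')$ and a positive
contraction $h\in C$ such that, with $h_0=f_{1/2}(h)$,
\begin{equation}\label{eq-lower}
\theta_1(h_0)\ge f_\ep(z)^2-\tfrac12,\qquad\theta_1(1)\le1,\qquad
\|\theta_1'(1)\|\le2.
\end{equation}
Put $h_1=f_{1/4}(h)$ and $h_2=f_{1/8}(h)$. By the same lemma for $\her(c)$ and
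$h_2$, there are a covariance $(\theta_2,\theta_2')$ and a positive contraction
$c_0\in\her(c)$ with $h_2^2-\frac12\le\theta_2(c_0)\le1$. Now (\ref{eq-trace})
gives
\begin{equation}\label{eq-upper}
\tfrac12\tau(x)\le\tau\big(c_0^{1/2}\theta_2'(x)c_0^{1/2}\big)\le\tau(x)
\qquad(x\in\her(h_1)_+,\ \tau\in T).
\end{equation}

Next we construct the covariance of the semicircular element. Let $\cN$ be the
closure in $A_\infty$ of the set of classes of bounded sequences $(x_k)$ with
$\sup_{\tau\in T}\tau(x_k^*x_k)\to0$. This is an ideal. If a positive sequence
$(x_k)$ represents an element of $\cN$, then
\begin{equation}\label{eq-negl}
\sup_{\tau\in T}d_\tau((x_k-\delta)_+)\to0\qquad\mbox{for every }\delta>0.
\end{equation}
Indeed, there is $(x_k')$ in the set just mentioned with
$\|x_k-x_k'^*x_k'\|<\delta/2$ for large $k$, and then
$d_\tau((x_k-\delta)_+)\le2\tau(x_k'^*x_k')/\delta$.

For $k\in\N$ take a finite partition of unity $(\phi_l)$ on $[0,1]$ whose
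supports have diameter at most $1/k$. Apply Lemma~\ref{lem-cov} to $\her(c)$
and $y_l=(\phi_l(h)h_1)^{1/2}$, with tolerances adding up to $1/k$. Denote the
resulting maps by $\eta_{k,l}=\eta_{k,l}'$ and $\zeta_{k,l}$, and their sums
over $l$ by $\eta_k$ and $\zeta_k$. Then $\eta_k(1)\le1$, and $\eta_k$ takes
values in $\her(h_1)$. By (\ref{eq-trace}) we have $\tau\circ\eta_k\le\tau$. So
the maps $\eta_k$ induce a completely positive contraction $\eta$ on $A_\infty$
with $\eta(\cN)\subseteq\cN$. Applying (\ref{eq-trace}) to $\zeta_k$, with
$a=1$ and $b$ running through an approximate unit of $\her(c)$, gives
$\tau(\zeta_k(1))\le1/k$ for $\tau\in T$. Thus $(\zeta_k(1))_k\in\cN$.

Let $f\in C[0,1]$ be real, and pick $t_l$ in the support of $\phi_l$. Up to
errors that tend to zero in norm as $k\to\infty$,
\[
\eta_k(f(h))\approx\sum_lf(t_l)\eta_{k,l}(1)
\approx f(h)h_1-\sum_lf(t_l)\zeta_{k,l}(1).
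\]
The last sum lies between $\pm\|f\|\zeta_k(1)$. Therefore
\begin{equation}\label{eq-eta}
\eta(f(h))\equiv f(h)h_1\pmod{\cN}.
\end{equation}

Let $\Omega_k\colon C[-2,2]\to A$ be the distribution of an $A$-valued
semicircular element with covariance $\eta_k$; see~\cite{Shl}. This is the
unital positive map determined by
\[
\Omega_k(t^p)=\sum_{i+j=p-2}\eta_k\big(\Omega_k(t^i)\big)\,\Omega_k(t^j)
\qquad(p\ge1).
\]
Note that $\Omega_k(g)\in\her(h_1)$ if $g(0)=0$. Let $\omega$ be the semicircle
law on $[-2,2]$. By (\ref{eq-eta}) and induction,
\[
(\Omega_k(g))_k\equiv\int g(th_1^{1/2})\,d\omega(t)\pmod{\cN}
\]
for every polynomial $g$, and hence for every continuous $g$.

Choose nondecreasing continuous functions $g_1,g_2\colon[-2,2]\to[0,1]$ that
vanish on $[-2,0]$ and satisfy $g_2g_1=g_1$, $\int g_1\,d\omega\ge\rho$ and
$\int g_2\,d\omega\le2\rho$. Modulo $\cN$ we then have
$(\Omega_k(g_1))_k\ge\rho h_0$ and $(\Omega_k(g_2))_k\le2\rho$. By
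(\ref{eq-negl}) we can fix $k$ so large that $\Omega=\Omega_k$ and
$e=(\rho h_0-\Omega(g_1)-\rho/4)_+$ satisfy
\begin{equation}\label{eq-fixk}
d_\tau(e)\le\rho,\qquad
\tau(\Omega(g_2))\le\tfrac52\rho+d_\tau\big((\Omega(g_2)-\tfrac52\rho)_+\big)
\le3\rho\qquad(\tau\in T).
\end{equation}

Apply Lemma~\ref{lem-circ} to $(\eta_k,\eta_k)$ with $q=1$, and put
$V=(L_1+R_1)/\sqrt2$. Then $V^*aV=\eta_k(a)$ and $V^*aQ=0$ for $a\in A$, and
$V+V^*$ is represented by self-adjoint elements $x_M\in\her(h_1)$ of norm at
most $2$. The first relation reduces $(V+V^*)^p$ to $\Omega(t^p)$ plus terms
that begin with a factor $aV$ or end with a factor $V^*a$. Compressing by $Q$,
we find that
\[
E\big(a\,g(x_M)\,a'\big)\to E\big(a\,\Omega(g)\,a'\big)
\qquad(a,a'\in A,\ g\in C[-2,2]).
\]
Recurrent maps factor through $E$, so $\theta_1(g(x_M))\to\theta_1(\Omega(g))$
and $\theta_2'(g(x_M))\to\theta_2'(\Omega(g))$ in norm.

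Put $y=\frac12(g_1(x_M)+e)$, a positive contraction in $\her(h_1)\subseteq C$.
For large $M$, (\ref{eq-upper}) and (\ref{eq-fixk}) give
\[
d_\tau(y)\le\tau(g_2(x_M))+\rho\le2\tau(\Omega(g_2))+2\rho\le8\rho=\frac1{2n}
\qquad(\tau\in T).
\]
So $n\,d_\tau(y)\le\frac12d_\tau(c)$ for all traces, and $n[y]\le[c]$ by
Lemma~\ref{lem-alpha}.

On the other hand, $\Omega(g_1)+e\ge\rho h_0-\rho/4$. With $z_0=(z-\ep)_+$,
(\ref{eq-lower}) gives $z_0\theta_1(\Omega(g_1)+e)z_0\ge\frac\rho4z_0^2$. Hence
$z_0\theta_1(y)z_0\ge\frac\rho{10}z_0^2$ for large $M$. As $400n\rho/10>2$,
Lemma~\ref{lem-basic} shows that $[z_0]\le400n[y]$.
\eproof

\begin{theorem}\label{thm-general}
A reduced amalgamated free product $A$ is pure if and only if $J/J^+$ is pure
for every ideal $J$ of $A$. It is purely infinite if and only if every $J/J^+$
is purely infinite and every trace on $A$ is trivial.
\end{theorem}

\bproof
By Lemmas~\ref{lem-alpha} and~\ref{lem-beta}, Theorem~\ref{thm-glue} applies
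with $J'=J^{++++}$. Moreover, $J/J'$ is an iterated extension of four algebras
of the form $J_1/J_1^+$.
\eproof

\section{Application to infinite amalgamated free products}

From now on $I$ is infinite. We shall express the quotients $J/J^+$ through the
defect algebras~(\ref{eq-defect}).

We use the following consequence of Hasegawa's universality
theorem~\cite[\S4.2]{Has}. Suppose that the $A_\iota$ are represented unitally
on one Hilbert space, that the representations agree on $B$, and that there are
mutually orthogonal projections $P_\iota$ on that space satisfying the first
relation in~(\ref{eq-P1}). Then the representations extend to a representation
of the reduced free product.

Let $N$ be an invariant ideal of $B$. Then $N^\flat$ is invariant too. If each
of $w,w'$ is $1$ or a reduced word, then $E(w^*Nw')\subseteq N$, by
polarization and induction on the length. So the ideal
\[
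K(N)=\{x\in A\mid E(AxA)\subseteq N\}
\]
contains $\gen N$ and meets $B$ in $N$. If $x\in A_\iota$ and $w,w'$ do not
begin in $A_\iota$, then $E(w^*xw')=E(w^*E(x)w')$. Hence
$K(N)\cap A_\iota=K_\iota(N)$. It follows that, for $N\ne B$, the quotient
$A/K(N)$ is the reduced free product of the algebras $A_\iota/K_\iota(N)$ over
$B/N$. Finally, if $b\in B$ and $w,w'$ do not end in $A_\iota$, then the
canonical expectation $A\to A_\iota$ sends $w^*bw'$ to $E(w^*bw')$. Hence
\begin{equation}\label{eq-meet}
\gen N\cap A_\iota=\overline{A_\iota NA_\iota}.
\end{equation}

\begin{lemma}\label{lem-defect}
Let $N$ be an invariant ideal of $B$.
\begin{itemize}
\item[{\rm(i)}] $\bigoplus_\iota K_\iota(N)/\overline{A_\iota NA_\iota}$ is a
full hereditary subalgebra of $K(N)/\gen N$.
\item[{\rm(ii)}] $N/N^\flat$ is a full hereditary subalgebra of
$(\gen N+K(N^\flat))/K(N^\flat)$.
\end{itemize}
\end{lemma}

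\bproof
(i). We may assume that $N\ne B$. Let $S_\iota$ be ideals of $A_\iota$ with
$N\subseteq S_\iota\subseteq K_\iota(N)$, and let $J$ be the ideal of $A$ that
they generate. We claim that $C^*(A,\{P_\iota\})$ has a unital representation
$\sigma$ with $A\cap\ker\sigma=J$.

Extend a representation of $A$ with kernel $J$ to a representation of
$C^*(A,\{P_\iota\})$ on a larger Hilbert space, and let $H_0$ be the subspace
annihilated by $J$. Then $A$ acts on $H_0$ with kernel $J$, so it suffices to
show that $H_0$ is invariant under every $P_\iota$. As a closed left ideal, $J$
is generated by the elements $x=gw$, where $g$ lies in some $S_j$ and $w$ is $1$
or a reduced word not beginning in $A_j$. Let $\kappa$ be the index of the last
factor of $x$. Repeated use of (\ref{eq-P1}) gives
\[
(1-P_\kappa)x^*x(1-P_\kappa)=b(1-P_\kappa),\qquad b=E(x^*x)\in N.
\]
Let $\xi\in H_0$, and let $P$ be $1-P_\kappa$ or one of the $P_\iota$ with
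$\iota\ne\kappa$. Then $\|xP\xi\|^2=\langle Pb\xi,\xi\rangle=0$. As $x\xi=0$,
also $xP_\kappa\xi=0$. This proves the claim.

Take $S_\iota=K_\iota(N)$. Hasegawa's theorem, applied to the algebras
$A_\iota/K_\iota(N)$, shows that $\sigma|_A$ factors through $A/K(N)$. Hence
$K(N)$ is generated by the $K_\iota(N)$.

Now take $S_\iota=\overline{A_\iota NA_\iota}$, so that $\sigma(A)=A/\gen N$.
By (\ref{eq-meet}), $G_\iota=\sigma(K_\iota(N))$ is isomorphic to
$K_\iota(N)/\overline{A_\iota NA_\iota}$. For $g\in K_\iota(N)$ we have
$E(g^*g)\in N$, so $\sigma(g(1-P_\iota))=0$ by (\ref{eq-P1}). Thus $G_\iota$ is
supported under $\sigma(P_\iota)$. The algebra $A$ is the closed span of the
sets $A_\iota wA_\kappa$, where $w$ is $1$ or a reduced word that neither
begins in $A_\iota$ nor ends in $A_\kappa$. For such $w$ we have
$P_\iota wP_\kappa=0$ unless $w=1$ and $\iota=\kappa$. Therefore
$G_\iota\sigma(A)G_\iota\subseteq G_\iota$, and $G_\iota\sigma(A)G_\kappa=0$
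for $\iota\ne\kappa$. So $\bigoplus G_\iota$ is hereditary, and it is full in
$K(N)/\gen N$ by the preceding paragraph.

(ii). We may assume that $N^\flat\ne B$, and then, passing to $A/K(N^\flat)$,
that $N^\flat=0$. For $b\in N$ and $z\in\ker E_\iota$ we now have
$E(z^*b^*bz)=0$. So $b$ annihilates all words of positive length in the free
product module, that is, $b=bQ$. Hence $bab'=bE(a)b'\in N$ for $a\in A$ and
$b,b'\in N$.
\eproof

\begin{theorem}\label{thm-main}
Let
\[
(A,E)=\mathop{*_B}\limits_{\iota\in I}\,(A_\iota,E_\iota),
\]
where $B$ is a unital \Cs, $I$ is infinite and the $E_\iota$ are nondegenerate.
Assume one of the following:
\begin{itemize}
\item[{\rm(a)}] for infinitely many $\iota$, the kernel of $E_\iota$ contains a
unitary commuting with $B$;
\item[{\rm(b)}] each $(A_\iota,E_\iota)$ is isomorphic over $B$ to
$(A_\kappa,E_\kappa)$ for infinitely many $\kappa$.
\end{itemize}
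Then the following hold.
\begin{itemize}
\item[{\rm(i)}] $A$ is pure if and only if every defect
algebra~{\rm(\ref{eq-defect})} is pure.
\item[{\rm(ii)}] $A$ is purely infinite if and only if every defect algebra is
purely infinite and every trace on $A$ is trivial.
\item[{\rm(iii)}] Suppose that all defect algebras vanish. Then
$N\mapsto\gen N$ is a bijection from the invariant ideals of $B$ onto the
ideals of $A$. Positive matrices $a,b$ over $A$ satisfy $a\lesssim b$ whenever
$d_\tau(a)\le\gamma d_\tau(b)$ for some $\gamma\in(0,1)$ and all traces $\tau$.
\item[{\rm(iv)}] Suppose that $B^\flat=B$, as is automatic in case {\rm(a)}.
Then $T(A)$ consists of the states $\varphi\circ E$, where $\varphi$ is a state
on $B$ and every $\varphi\circ E_\iota$ is tracial. If $p,q$ are projections
over $A$, $q$ is full and $\tau(p)<\tau(q)$ for all $\tau\in T(A)$, then
$p\lesssim q$. An element $x\in K_0(A)$ with $K_0(\tau)(x)>0$ for all
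$\tau\in T(A)$ is positive, and it is the class of a projection in $A$ if also
$K_0(\tau)(x)<1$ for all $\tau\in T(A)$.
\item[{\rm(v)}] Suppose that $A\ne B$ and that $0$ and $B$ are the only
invariant ideals. Then $A$ is simple and pure, and {\rm(iii)} and {\rm(iv)}
apply. If $T(A)$ is empty, $A$ is purely infinite. Otherwise $A$ has stable
rank one, and it has real rank zero if and only if $K_0(A)$ has dense image in
$\Aff(T(A))$.
\end{itemize}
\end{theorem}

\bproof
Let $J$ be an ideal of $A$ and put $N=\overline{E(J)}$, an ideal of $B$. We
first show that $N$ is invariant and that
\begin{equation}\label{eq-sandwich}
\gen{N^\flat}\subseteq J^+\subseteq J\subseteq K(N).
\end{equation}
In case (a) the map $E$ is recurrent, so $N\subseteq J^+\subseteq J$. This
implies $N^\flat\subseteq N\subseteq J^+$. In case (b) the map
$a\mapsto E(zE(a)z)$ is recurrent for every self-adjoint $z\in\ker E_\iota$. If
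$z$ has real and imaginary parts $z_1,z_2$, then
$z^*bz\le2(z_1bz_1+z_2bz_2)$ for $b\ge0$. Hence
$N^\flat\subseteq J^+\cap B\subseteq N$. In both cases $J\subseteq K(N)$ by the
definition of $N$.

(i), (ii). By Lemma~\ref{lem-defect}, each defect algebra is a hereditary
subalgebra of a quotient of $A$. So the conditions are necessary. Conversely,
consider the chain
\[
\gen{N^\flat}\subseteq K(N^\flat)\subseteq\gen N+K(N^\flat)\subseteq K(N).
\]
Lemma~\ref{lem-defect} describes the first two successive quotients, and the
third is a quotient of $K(N)/\gen N$. So if the defect algebras are all pure,
or all purely infinite, then so is $K(N)/\gen{N^\flat}$. By
(\ref{eq-sandwich}) the same is true of $J/J^+$, and Theorem~\ref{thm-general}
applies.

(iii). Here $N^\flat=N$, and $K(N)=\gen N$ by Lemma~\ref{lem-defect}(i). So
(\ref{eq-sandwich}) gives $J=J^+=\gen N$. Since $\gen N\cap B=N$ for every
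invariant $N$, we have the bijection. The comparison statement is now
Lemma~\ref{lem-alpha}.

(iv). There are recurrent maps $\Phi_1,\dots,\Phi_n$ with $d=\sum\Phi_i(1)$
invertible in $B$. In case (a) take $E$. In case (b) use that $1$ is a finite
sum of elements $E(z^*z)$, $z\in\bigcup\ker E_\iota$, and pass to real and
imaginary parts. For $\tau\in T(A)$, Lemma~\ref{lem-average} gives
$\tau(ad)=\sum\tau(\Phi_i(a))$. So $\tau$ vanishes on $(\ker E)d=\ker E$, and
$\tau=\tau\circ E$. Conversely, it is a standard consequence of freeness that
$\varphi\circ E$ is tracial when every $\varphi\circ E_\iota$ is.

By (\ref{eq-sandwich}) we have $A^+=A$. For $p$ and $q$ as in the statement,
compactness gives $\gamma\in(0,1)$ with $\tau(p)\le\gamma\tau(q)$ on $T(A)$.
This inequality holds for all traces, because an unbounded trace is infinite on
the full projection $q$. Lemma~\ref{lem-alpha} gives $p\lesssim q$. Any
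$x\in K_0(A)$ can be written as $[q]_0-[p]_0$ with $q$ full. If $x$ is strictly
positive on $T(A)$, then $p\lesssim q$, so $x$ is the class of a projection.
Comparing that projection with $1$ gives the last assertion.

(v). If $B^\flat$ were $0$, every $E_\iota$ would be multiplicative, and
nondegeneracy would force $A=B$. So $B^\flat=B$. Also $K_\iota(0)=0$. Hence the
defect algebras vanish, and $A$ is simple and pure by (i) and (iii). A
nontrivial trace on a simple unital algebra is bounded, so (ii) settles the
case where $T(A)$ is empty.

Otherwise $A$ is stably finite. By a theorem of Lin~\cite{Lin}, simple, unital,
stably finite, pure \Cs s have stable rank one. Suppose that $K_0(A)$ has dense
image. We apply \cite[Theorem 1.5(i)]{DR} to $T(A)$, the algebra $A$ itself and
the set of all its projections. Besides stable rank one and faithfulness of the
tracial states, that theorem requires two things. The first is that a positive
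element $a$ and a projection $p$ be comparable whenever $d_\tau(a)$ and
$\tau(p)$ are strictly ordered on $T(A)$. This follows from (iii) and
compactness. The second is that the functions $\tau\mapsto\tau(p)$ be dense in
the interval $[0,1]$ of $\Aff(T(A))$. This follows from (iv). The conclusion is
that $A$ has real rank zero.

Conversely, let $A$ have real rank zero. Given a projection $p$ and $n\in\N$,
take $b$ with $n[b]\le[p]\le(n+1)[b]$. We may replace $b$ by a projection from
an approximate unit of $\her(b)$. It follows that the closure of the image of
$K_0(A)$ contains all real multiples of $\tau\mapsto\tau(p)$. Real linear
combinations of projections are dense among the self-adjoint elements, so this
closure is $\Aff(T(A))$.
\eproof

For $B=\C$, parts (iv) and (v) contain \cite[Theorem 2.1]{DR}. The criterion is
also easy to evaluate in the following non-simple situations.

\begin{corollary}\label{cor-cases}
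Assume {\rm(a)} or {\rm(b)}.
\begin{itemize}
\item[{\rm(i)}] If $B$ and all the $A_\iota$ are pure, then $A$ is pure.
\item[{\rm(ii)}] If all the $A_\iota$ are of type I, then $A$ is pure if and
only if all defect algebras vanish, and this happens if and only if no quotient
of $A$ has a nonzero elementary ideal.
\item[{\rm(iii)}] Suppose that $B^\flat=B$, and that for each $\iota$ there is
$\lambda_\iota>0$ with $a\le\lambda_\iota E_\iota(a)$ for all positive
$a\in A_\iota$. Then all defect algebras vanish, and $A$ is pure.
\end{itemize}
\end{corollary}

\bproof
Part (i) follows from the permanence of pureness. For (ii), a nonzero type I
algebra has a quotient with a nonzero elementary ideal, and such an ideal is
not pure; now use Lemma~\ref{lem-defect} and Theorem~\ref{thm-main}(i).

In (iii), let $N$ be invariant. If $x\in K_\iota(N)$, then
$x^*x\le\lambda_\iota E(x^*x)\in N$, so $x\in\overline{A_\iota NA_\iota}$. If
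$b\in N$ and $z\in\ker E_\iota$, the same estimate gives
$bz\in\gen{N^\flat}$, whence $bE(zz^*)b^*\in N^\flat$. As $1$ is a finite sum of
elements $E(zz^*)$, we get $b\in N^\flat$.
\eproof

We turn to discrete groups. The algebras in the next corollary need not be
simple; for instance, $H$ may be an amenable normal subgroup.

\begin{corollary}\label{cor-groups}
Let $H$ be a proper subgroup of a group $G_0$, and let $G$ be the free product
of infinitely many copies of $G_0$ amalgamated over $H$. If $G_0$ is amenable,
or if $H$ has finite index in $G_0$, then $C^*_{\rm red}(G)$ is pure, and its
positive elements are compared by traces as in
Theorem~{\rm\ref{thm-main}(iii)}.
\end{corollary}

\bproof
The algebra $C^*_{\rm red}(G)$ is the reduced free product of copies of
$C^*_{\rm red}(G_0)$ over $B=C^*_{\rm red}(H)$, so (b) holds. We show that the
defect algebras vanish.

Let $\Lambda\subseteq\Gamma$ be groups such that $\Gamma$ is amenable or the
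index is finite, and let $E_\Lambda$ be the canonical expectation onto
$C^*_{\rm red}(\Lambda)$. Every representation $\pi$ of $C^*_{\rm red}(\Gamma)$
is weakly contained in
$\pi\otimes\lambda_{\Gamma/\Lambda}\cong{\rm Ind}_\Lambda^\Gamma(\pi|_\Lambda)$.
If $S$ is an ideal and $\pi$ vanishes on $E_\Lambda(S)$, then the induced
representation vanishes on $S$, and hence so does $\pi$. Thus $S$ is contained
in the ideal generated by $E_\Lambda(S)$.

Let $N$ be invariant. Applying this to $H\subseteq G_0$ and $S=K_\iota(N)$ gives
$K_\iota(N)=\overline{A_\iota NA_\iota}$. Next take $g\in G_0\setminus H$ and
$\Lambda=H\cap gHg^{-1}$. For $b\in N$,
\[
E_\Lambda(b)=E\big(\lambda_gE(\lambda_g^*b\lambda_g)\lambda_g^*\big)
\in N^\flat.
\]
Applying the same fact to $\Lambda\subseteq H$ and $S=N$ gives $N=N^\flat$.
\eproof

We end with two examples. The first shows that defect algebras occur even when
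all the expectations are faithful and tracial.

\begin{example}\label{ex-ghost}
Let $B=C[0,1]$ and $A_1=B\oplus B$, with $B$ embedded diagonally and
$E_1(f,g)(t)=(1-t/2)f(t)+(t/2)g(t)$. For $n\ge2$ let $A_n=B\otimes C(\mathbb T)$,
with $E_n$ given by Haar measure. Then {\rm(a)} holds, but $A$ is not pure.
\end{example}

\bproof
The ideal $N=C_0(0,1]$ is invariant, and
$K_1(N)/\overline{A_1NA_1}\cong\C$.
\eproof

The second shows that commutation with $B$ cannot be dropped from (a). It uses
the Euler class obstruction of Villadsen~\cite{Vil}, in the manner of Giol and
Kerr~\cite{GK}.

\begin{example}\label{ex-shift}
Let the free group $\mathbb F_\infty$ act by the shift on
$X=(S^2\times S^2)^{\mathbb F_\infty}$. Then
$A=C(X)\rtimes_{\rm red}\mathbb F_\infty$ is the reduced free product over
$B=C(X)$ of the algebras $A_n=C(X)\rtimes\Z$ given by the generators. Every
$E_n$ is faithful and vanishes on a unitary, and all defect algebras are zero.
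Nevertheless $A$ is not pure.
\end{example}

\bproof
The invariant ideals $N$ are the ideals invariant under the action. They
satisfy $N^\flat=N$ and $K_n(N)=N\rtimes\Z=\overline{A_nNA_n}$.

Let $q$ be the projection over $B$ given by the product of two Hopf line
bundles over the copy of $S^2\times S^2$ at the identity. A complex bundle of
rank six over $S^2\times S^2$ has a trivial subbundle of rank four, so
$4[1]\le3[q]$.

Suppose that $1\lesssim q$. Then there is a finite sum
$x=\sum_{g\in F}x_g\lambda_g$, with the $x_g$ columns over $B$, such that
\[
E(x^*qx)=\sum_{g\in F}\lambda_g^*x_g^*qx_g\lambda_g
\]
is invertible. So the bundle $\bigoplus_{g\in F}\lambda_g^*q\lambda_g$ has a
nowhere vanishing section. But its restriction to a suitable copy of
$(S^2)^{2|F|}$ in $X$ is the product of the Hopf line bundles, whose Euler
class is nonzero. This is a contradiction.
\eproof

\end{document}
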